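\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qtn}{Question}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\coo}{\mathrm{c}_{00}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\begin{abstract}
We prove that a nonempty closed convex subset of a Banach space is compact if and only if it has the fixed point property for uniformly Lipschitz maps. This strengthens the 1985 theorem of Lin and Sternfeld and answers questions of Barroso and Ferreira. In fact, every noncompact bounded closed convex set admits a fixed-point free map $f$ with $f^7=f$ whose iterates are Lipschitz with one absolute constant. Its minimal displacement can be made either zero or comparable to the measure of noncompactness of the set. The proof is based on a five-dimensional absolute Lipschitz retract that carries a fixed-point free isometry of order six. The number six is optimal: Lipschitz maps with $f^{n+1}=f$ and positive minimal displacement exist on all such sets exactly when $n$ has at least two distinct prime factors.
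\end{abstract}

\title[Compactness and FPP]{Compactness and fixed point property for uniformly Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47H10, 47H09, 46B80, 55M20}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A basic problem of metric fixed point theory is to decide which form of compactness is detected by a given class of maps. A set $C$ has the fixed point property (FPP) for a class $\mathcal{M}$ if each self-map of $C$ that belongs to $\mathcal{M}$ fixes a point. Affine maps detect weak compactness. Dom\'inguez Benavides, Jap\'on Pineda and Prus \cite{BPP} showed that a bounded closed convex subset of a Banach space is weakly compact precisely when all its nonempty closed convex subsets have the FPP for continuous affine maps. Barroso and Ferreira \cite{BF1} showed that bi-Lipschitz affine maps suffice, and that uniformly Lipschitz affine maps suffice in spaces with property $(u)$.

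Without affinity the relevant notion is norm compactness. By the theorems of Schauder and Klee \cite{Kl}, a closed convex set is compact if and only if it has the FPP for continuous maps. The main metric result in this direction involves the \emph{minimal displacement}
\[
\md(f,C)=\inf_{x\in C}\|f(x)-x\|.
\]

\begin{thm}[Lin and Sternfeld \cite{LS}]\label{thm:LS}
Every noncompact bounded closed convex subset $C$ of a Banach space admits a Lipschitz map $f\colon C\to C$ with $\md(f,C)>0$.
\end{thm}

Averaging $f$ with the identity brings its Lipschitz constant as close to $1$ as we please. The situation changes when all the iterates have to be controlled.

\begin{defi}[Goebel and Kirk \cite{GK}]
A map $f\colon C\to C$ is \emph{uniformly $k$-Lipschitz} if $\|f^i(x)-f^i(y)\|\le k\|x-y\|$ for all $x,y\in C$ and $i\in\N$. It is \emph{uniformly Lipschitz} if this holds for some $k$.
\end{defi}

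These are exactly the maps that are nonexpansive for some metric Lipschitz equivalent to the given one. For them there are fixed point theorems on noncompact sets. Bounded closed convex subsets of a uniformly convex space have the FPP for uniformly $k$-Lipschitz maps when $k>1$ is close to $1$ \cite{GK}, and Ma \cite{Ma} has recently proved that in Hilbert space every $k<\pi/2$ will do. One is thus led to ask whether some noncompact convex set has the FPP for all values of $k$. The next two problems are recorded as open by Barroso and Ferreira in \cite{BF2}, where they are labelled $(\mathcal{Q}2)$ and $(\mathcal{Q}1)$. In both, $C$ is an arbitrary noncompact bounded closed convex subset of a Banach space.

\begin{qtn}\label{qtn:1}
Does $C$ admit a fixed-point free uniformly Lipschitz self-map?
\end{qtn}

\begin{qtn}\label{qtn:2}
Does $C$ admit a fixed-point free Lipschitz self-map with minimal displacement zero?
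\end{qtn}

The known results need a special space or a special set. Dom\'inguez Benavides and Jap\'on \cite{BJ} characterized compactness by means of uniformly Lipschitz maps in $\ell_1$. If $C$ is the unit ball, Question \ref{qtn:1} is answered by $f=-r$, where $r$ is the Lipschitz retraction onto the sphere given by Benyamini and Sternfeld \cite{BS}. Note that $f^3=f$. Question \ref{qtn:2} is answered in \cite{BF2} for the balls of spaces with a spreading basis, among others. That paper also asks whether every infinite-dimensional ball has a single map meeting the requirements of both questions. A.~Acuaviva and P.~Acuaviva \cite[Section 11]{AA} obtained such a map when the space is a direct sum of two infinite-dimensional closed subspaces.

There are two natural ways to attack the general case. The first is to shift along a basic sequence in $C$. As is stressed in \cite{BF1}, however, shifts need not be bounded, let alone power bounded. The second is to imitate the map $-r$, that is, to look for a Lipschitz retract of $C$ with an involution that moves all points by a definite amount. This is impossible in general. We shall see that on the closed convex hull of an orthonormal sequence every continuous map with $f^3=f$ has minimal displacement zero.

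Our first main result (Theorems \ref{thm:main} and \ref{thm:char}) answers both questions affirmatively in every Banach space. There is an absolute constant $\kappa$ such that every noncompact bounded closed convex set $C$ has fixed-point free uniformly $\kappa$-Lipschitz self-maps $f$ and $g$ with
\[
f^7=f,\qquad \md(f,C)\ge \chi(C)/\kappa,\qquad g^7=g,\qquad \md(g,C)=0.
\]
Here $\chi$ is the Hausdorff measure of noncompactness. It follows that \emph{a closed convex set is compact if and only if it has the FPP for uniformly Lipschitz maps}. The map $g$ also settles the question about balls mentioned above. Our second main result (Theorem \ref{thm:period}) explains the exponent. For $n\ge2$, the condition $f^{n+1}=f$ can be added to Theorem \ref{thm:LS} if and only if $n$ is not a prime power.

The outer scheme of the proof is that of Lin and Sternfeld: a fixed finite-dimensional polyhedron is placed inside $C$ as a Lipschitz retract. The new point is the polyhedron. It is bounded, it is an absolute Lipschitz retract, and it has an isometry of order six without fixed points. In topology, fixed-point free periodic maps of finite-dimensional contractible spaces are classical when the period is not a prime power (Conner and Floyd \cite{CF}; see also \cite[Chapter I]{Br}). We borrow from that theory the idea of playing two primes against each other. The Conner--Floyd construction uses an infinite mapping telescope, whose points lie arbitrarily many cells away from the base, whereas we need contractions of uniformly bounded size. We obtain them by attaching all cells along a fixed circle, in the pattern of an Eilenberg swindle in which only neighbouring terms interact.

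The paper is arranged as follows. Section \ref{sec:not} fixes the notation. The polyhedron is built in Section \ref{sec:complex}. Section \ref{sec:key} contains the key lemma, which turns its combinatorial properties into a Lipschitz retraction. Section \ref{sec:sparse} describes the structure that we use inside noncompact convex sets. The two main results are stated and proved in Sections \ref{sec:main} and \ref{sec:period}.

\section{Notation and basic terminology}\label{sec:not}

Throughout, $X$ is a real Banach space and $\mathcal{B}(X)$ is the family of its nonempty bounded closed convex subsets. For a bounded set $D\subset X$, $\chi(D)$ is the infimum of those $r>0$ for which finitely many balls of $X$ of radius $r$ cover $D$. Thus $C\in\mathcal{B}(X)$ is compact if and only if $\chi(C)=0$.

For a set $V$, $\coo(V)$ is the space of finitely supported real functions on $V$, with unit vectors $e_v$. \emph{Subsets of $\ell_\infty(V)$ carry the supremum metric unless we say otherwise.} If $u$ and $w$ each have at most $s$ nonzero coordinates, then
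\begin{equation}\label{eq:sparse}
\|u-w\|_\infty\le\|u-w\|_1\le 2s\|u-w\|_\infty .
\end{equation}
We use two standard facts. First, the radial retraction of a normed space onto its unit ball is $2$-Lipschitz. Second, by McShane's theorem, a Lipschitz map from a subset of a metric space into $\ell_\infty(V)$ extends to the whole space with the same constant. Truncating the coordinates, one can also preserve a given bound on the norm of its values.

A \emph{complex} $\Sigma$ with vertex set $V$ is an abstract simplicial complex. Its simplices are nonempty finite subsets of $V$. For $F\subset V$, $\Sigma[F]$ is the subcomplex of all simplices contained in $F$. For $\sigma\in\Sigma$ put
\[
|\sigma|=\conv\{e_v : v\in\sigma\},\qquad \widehat\sigma=\conv(\{0\}\cup|\sigma|),
\]
and let $\widehat\emptyset=\{0\}$. The realization of $\Sigma$ and the cone over it are the following subsets of $\coo(V)$:
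\[
|\Sigma|=\bigcup_{\sigma\in\Sigma}|\sigma|,\qquad \widehat\Sigma=\bigcup_{\sigma\in\Sigma}\widehat\sigma .
\]
An automorphism $\tau$ of $\Sigma$ induces the linear isometry $e_v\mapsto e_{\tau v}$ of $\coo(V)$, again denoted by $\tau$.

Homology is taken with integer coefficients. Homotopical statements about infinite complexes refer to the CW topology, in which each compact set lies in a finite subcomplex. The \emph{join} $A*B$ of two complexes with disjoint vertex sets consists of the simplices of $A$, the simplices of $B$, and all unions of one of each.

\begin{prop}[see {\cite[Section 2]{Mi}}]\label{prop:join}
If $A$ and $B$ are nonempty connected complexes, then $A*B$ is simply connected and
\[
\widetilde H_{r+1}(A*B)\cong\bigoplus_{i+j=r}\widetilde H_i(A)\otimes\widetilde H_j(B)\ \oplus\bigoplus_{i+j=r-1}\operatorname{Tor}\big(\widetilde H_i(A),\widetilde H_j(B)\big).
\]
\end{prop}

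\section{Boundedly contractible complexes}\label{sec:complex}

Contractibility alone gives no Lipschitz estimates on an infinite complex. The following uniform version does.

\begin{defi}
A nonempty complex $\Sigma$ is \emph{boundedly contractible} if for every $r\in\N$ there is $m\in\N$ with the following property: each nonempty subcomplex $A$ with at most $r$ vertices lies in a subcomplex $B$ with at most $m$ vertices such that the inclusion $|A|\to|B|$ is null-homotopic.
\end{defi}

Our example will be the join of two pieces, one for each of two primes.

\begin{lem}\label{lem:W}
For each prime $p$ there are a countably infinite two-dimensional complex $W=W_p$ and an automorphism $\tau$ of $W$ with $\tau^p=\mathrm{id}$ such that:
\begin{enumerate}[\upshape(i)]
\item for each vertex $v$, the vertices $v$ and $\tau v$ are distinct and not adjacent;
\item any two vertices are joined by a path with at most $p+6$ edges;
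\item $W$ has no nonzero simplicial $2$-cycle;
\item for every $r$ there is $m$ such that each set $F$ of at most $r$ vertices lies in a set $F'$ of at most $m$ vertices for which the image of $H_1(W[F])\to H_1(W[F'])$ is annihilated by $p^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The index $j$ runs over $\Z/p\Z$. Take a cycle with $2p$ edges, which we call the base cycle. Label every second vertex by $v_j$, in cyclic order, and let $a^j$ be the positively oriented path of two edges from $v_j$ to $v_{j+1}$. For each $n\ge1$ and each $j$, attach at $v_j$ an oriented loop $\ell_n^j$ with three edges and two new vertices. Call the resulting graph $\Gamma$, and let $\ell_0^j$ be the constant path at $v_j$.

For each $n\ge0$ and each $j$, attach a disc $D_n^j$ to $\Gamma$ along the closed path
\[
\big(\ell_n^j\,a^j\,\ell_n^{j+1}a^{j+1}\cdots\ell_n^{j+p-1}a^{j+p-1}\big)\ \ell_{n+1}^j\,a^j\,(\ell_{n+1}^{j+1})^{-1}(a^j)^{-1}.
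\]
This path has $N\le 5p+10$ edges. If its successive vertices are $y_i$, $i\in\Z/N\Z$, we triangulate the disc with new vertices $u_i$ and $o$ and the triangles
\[
\{y_i,y_{i+1},u_i\},\qquad\{y_{i+1},u_i,u_{i+1}\},\qquad\{u_i,u_{i+1},o\}.
\]
The $y_i$ may repeat. But $y_i\neq y_{i+1}$, so different simplices meeting the interior of the disc have different vertex sets. We therefore get a simplicial complex $W$ which triangulates $\Gamma$ with the discs attached. Replacing $j$ by $j+1$ everywhere defines $\tau$.

The discs add no edges between vertices of $\Gamma$. On the base cycle $\tau$ is the rotation by two edges. A new vertex of a loop or of a disc is sent to a new vertex of a different loop or disc. This gives (i). Every vertex is within three edges of the base cycle, which gives (ii).

The group $H_1(\Gamma)$ is free abelian on $\alpha=\sum_j a^j$ and the classes $\ell_n^j$ with $n\ge1$. Put $\lambda_n=\sum_j\ell_n^j$, so that $\lambda_0=0$. The cellular boundary of a disc is
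\begin{equation}\label{eq:boundary}
\partial D_n^j=\alpha+\lambda_n+\ell_{n+1}^j-\ell_{n+1}^{j+1}.
\end{equation}
Suppose that a finite sum $\sum_{n,j}t_n^jD_n^j$ has boundary zero, and put $s_n=\sum_jt_n^j$. The coefficient of $\ell_n^j$ gives
\[
s_n+t_{n-1}^j-t_{n-1}^{j-1}=0\qquad(n\ge1).
\]
Summing over $j$ we get $s_n=0$ for $n\ge1$. The coefficient of $\alpha$ is $\sum_n s_n$, so $s_0=0$ as well. The displayed equation now shows that $t_n^j$ does not depend on $j$, and hence $t_n^j=0$. Thus $H_2(W)=0$. Since $W$ is two-dimensional, this is (iii).

For a nonempty finite set $I\subset\{0,1,2,\dots\}$, let $W(I)$ be the subcomplex formed by the base cycle and all $\ell_n^j$, $\ell_{n+1}^j$, $D_n^j$ with $n\in I$. It has at most $c_p\,\#I$ vertices, where $c_p$ depends only on $p$. Each simplex of $W$ lies in some $W(\{n\})$. So if $\#F\le r$, then $W[F]\subset W(I)$ for some $I$ with $\#I\le2^r$. Put
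\[
I'=\{0\}\cup\{n\ge0:\dist(n,I)\le1\}.
\]
The group $H_1(W(I))$ is generated by $\alpha$ and the $\ell_n^j$ with $n\ge1$ and $n\in I\cup(I+1)$. For such $n$, the indices $0$, $n-1$ and $n$ belong to $I'$. Summing \eqref{eq:boundary} over $j$ for these three indices, we find that in $H_1(W(I'))$
\[
p\alpha=0,\qquad p\lambda_{n-1}=0,\qquad p\lambda_n=0.
\]
Multiplying \eqref{eq:boundary} for the index $n-1$ by $p$, we then get $p\ell_n^j=p\ell_n^{j+1}$ for all $j$. Hence $p^2\ell_n^j=p\lambda_n=0$. So (iv) holds with $F'$ the vertex set of $W(I')$ and $m=c_p(3\cdot2^r+1)$.
\end{proof}

\begin{prop}\label{prop:Sigma}
Let $p$ and $q$ be distinct primes. Then $\Sigma=W_p*W_q$ is a countably infinite, five-dimensional, boundedly contractible complex. It has an automorphism $\tau$ with $\tau^{pq}=\mathrm{id}$ and
\begin{equation}\label{eq:move}
\tfrac16\le\|\tau u-u\|_\infty\le1\qquad\text{for all }u\in|\Sigma|.
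\end{equation}
\end{prop}

\begin{proof}
Let $\tau$ act on each factor as in Lemma \ref{lem:W}. By part (i) of that lemma, no simplex of $\Sigma$ contains both $v$ and $\tau v$. So for $u\in|\Sigma|$ the vectors $u$ and $\tau u$ have disjoint supports, and $\|\tau u-u\|_\infty=\|u\|_\infty$. Simplices of $\Sigma$ have at most six vertices, and \eqref{eq:move} follows.

To prove bounded contractibility, fix a free ultrafilter $\U$ on $\N$. For a complex $Y$ with vertex set $V$, define its ultrapower $Y^\U$ as follows. The vertices are the classes $[v]$ of sequences $v=(v_i)$ in $V$, modulo equality for $\U$-almost all $i$. A set $\{[v^0],\dots,[v^r]\}$ is a simplex if $\{v_i^0,\dots,v_i^r\}\in Y$ for almost all $i$.

Given a finite set $F$ of vertices of $Y^\U$, choose representatives and put $F_i=\{v_i:[v]\in F\}$. Since $F$ has only finitely many subsets,
\begin{equation}\label{eq:los}
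[v]\mapsto v_i\ \text{ is an isomorphism }\ Y^\U[F]\to Y[F_i]\ \text{ for almost all }i.
\end{equation}
Every sequence of nonempty sets $F_i\subset V$ of bounded cardinality arises in this way for almost all $i$, as one sees by enumerating the sets with repetitions. Moreover, $F\subset F'$ if and only if $F_i\subset F_i'$ for almost all $i$.

\medskip
\noindent\textbf{Claim:} $\Sigma^\U$ is contractible.

\begin{proof}[Proof of Claim]
By Lemma \ref{lem:W}(ii), $W_p^\U$ is connected. By \eqref{eq:los} and Lemma \ref{lem:W}(iii), it is two-dimensional and has no nonzero $2$-cycle. Let $z$ be a $1$-cycle of $W_p^\U$, carried by a finite set of vertices $F$. Lemma \ref{lem:W}(iv), applied to the sets $F_i$, gives sets $F_i'\supset F_i$ of bounded cardinality. They define a finite set $F'\supset F$, and by \eqref{eq:los} the cycle $p^2z$ is a boundary in $W_p^\U[F']$.

Thus $p^2$ annihilates all the reduced homology of $W_p^\U$. Likewise $q^2$ annihilates that of $W_q^\U$. Now $\Sigma^\U=W_p^\U*W_q^\U$. Each tensor product and each Tor group in Proposition \ref{prop:join} is annihilated by both $p^2$ and $q^2$, so it is zero. Hence $\Sigma^\U$ is simply connected and acyclic. By the theorems of Hurewicz and Whitehead it is contractible.
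\end{proof}

Suppose that $\Sigma$ is not boundedly contractible. Then there are $r$ and nonempty sets $F_i$ of at most $r$ vertices such that $\Sigma[F_i]$ is not null-homotopic in any subcomplex with at most $i$ vertices. Let $F$ be the corresponding finite set of vertices of $\Sigma^\U$. By the Claim, $\Sigma^\U[F]$ is null-homotopic in $\Sigma^\U$. The homotopy has compact image, so it takes place in $\Sigma^\U[F']$ for some finite $F'\supset F$. By \eqref{eq:los}, $\Sigma[F_i]$ is null-homotopic in $\Sigma[F_i']$ for almost all $i$. Taking such an $i$ with $i\ge\#F'$ gives a contradiction.
\end{proof}

\section{A lemma on Lipschitz retractions}\label{sec:key}

In this section we show that the realization of a finite-dimensional boundedly contractible complex is a Lipschitz retract of $\ell_\infty(V)$. Extension over successive skeleta is a standard method for such problems; see for instance \cite{LSch}. We begin with the cone, for which no contractibility is needed.

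\begin{lem}\label{lem:cone}
Let $\Sigma$ be a complex with vertex set $V$ whose simplices have at most $s$ vertices. There is a retraction $Q_\Sigma\colon\ell_\infty(V)\to\widehat\Sigma$ such that
\[
\|Q_\Sigma u-Q_\Sigma w\|_1\le8s\|u-w\|_\infty\qquad\text{for all }u,w\in\ell_\infty(V).
\]
\end{lem}

\begin{proof}
Call $t\ge0$ admissible for $u$ if $\{v:u(v)>t\}$ is a simplex or is empty. The number $\|u\|_\infty$ is admissible, and so is every number larger than an admissible one. Let $t(u)$ be the infimum of the admissible numbers. It is itself admissible, because an increasing sequence of simplices of $\Sigma$ is eventually constant. If $t$ is admissible for $u$, then $t+\|u-w\|_\infty$ is admissible for $w$. So $t(\cdot)$ is $1$-Lipschitz.

Put $(Pu)(v)=\max\{u(v)-t(u),0\}$. Then $Pu\ge0$, the support of $Pu$ is a simplex or is empty, and $Pu=u$ for $u\in\widehat\Sigma$. By \eqref{eq:sparse}, $\|Pu-Pw\|_1\le4s\|u-w\|_\infty$. It remains to take $Q_\Sigma u=Pu/\max\{1,\|Pu\|_1\}$.
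\end{proof}

Let $\Delta_r=\conv\{0,e_1,\dots,e_r\}\subset\ell_\infty^r$.

\begin{lem}\label{lem:fill}
For all $r,m\in\N$ and $L>0$ there is $L'$ with the following property. If $B$ is a complex with at most $m$ vertices, then every null-homotopic $L$-Lipschitz map $\phi\colon\partial\Delta_r\to|B|$ has an $L'$-Lipschitz extension $\Delta_r\to|B|$.
\end{lem}

\begin{proof}
Up to isomorphism there are finitely many such complexes, so we may fix $B$. Let $V$ be its vertex set. By Lemma \ref{lem:cone} there is $\epsilon>0$ such that $\|Q_Bu\|_1\ge1/2$ on
\[
O=\{u\in\ell_\infty(V):\dist(u,|B|)\le3\epsilon\}.
\]
Hence $\pi(u)=Q_Bu/\|Q_Bu\|_1$ is a Lipschitz retraction of $O$ onto $|B|$.

By the Arzel\`a--Ascoli theorem, the family of all maps $\phi$ as in the statement is totally bounded in the uniform metric. Let $\phi_1,\dots,\phi_N$ be an $\epsilon$-net taken from this family. Each $\phi_i$ is null-homotopic, so it extends continuously to a map $\Delta_r\to|B|$. Choose a Lipschitz map $\psi_i\colon\Delta_r\to\ell_\infty(V)$ that is uniformly within $\epsilon$ of this extension, and put $L_0=\max_i\Lip(\psi_i)$.

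Given $\phi$, choose $\phi_i$ within $\epsilon$ of it. On $\partial\Delta_r$ the map $\phi-\psi_i$ is $(L+L_0)$-Lipschitz and has norm at most $2\epsilon$. Extend it to a map $h$ on $\Delta_r$ with the same two bounds. Then $\psi_i+h$ takes values in $O$ and equals $\phi$ on $\partial\Delta_r$. So $\pi\circ(\psi_i+h)$ is the required extension, with $L'=\Lip(\pi)(L+2L_0)$.
\end{proof}

\begin{lem}[Key Lemma]\label{lem:key}
Let $\Sigma$ be a finite-dimensional boundedly contractible complex with vertex set $V$. Then there is a Lipschitz retraction $R\colon\ell_\infty(V)\to|\Sigma|$. It can be chosen so that the map
\begin{equation}\label{eq:scaled}
(t,u)\longmapsto tR(u/t)
\end{equation}
is Lipschitz on $(0,\infty)\times\ell_\infty(V)$.
\end{lem}

\begin{proof}
We first build a Lipschitz retraction $F\colon\widehat\Sigma\to|\Sigma|$. By induction on $r$ we define $F$ on all $\widehat\sigma$ with $\#\sigma\le r$, and find constants $L_r\ge1$ and $m_r$, so that for each such $\sigma$:
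\begin{enumerate}[(a)]
\item $F$ is the identity on $|\sigma|$;
\item $F$ is $L_r$-Lipschitz on $\widehat\sigma$;
\item $F(\widehat\sigma)$ lies in the realization of a subcomplex with at most $m_r$ vertices.
\end{enumerate}
For $r=0$, let $F(0)=e_{v_0}$ for some vertex $v_0$.

Let $r\ge1$ and $\#\sigma=r$. The set $\widehat\sigma$ is an isometric copy of $\Delta_r$. Its facets are $|\sigma|$ and the $r$ sets $\widehat{\sigma'}$ with $\sigma'\subset\sigma$ and $\#\sigma'=r-1$. Define $\phi$ on the boundary of $\widehat\sigma$ as the identity on $|\sigma|$ and as $F$ on the other facets. By (a) these definitions agree where the facets meet.

The map $\phi$ is $L_{r-1}$-Lipschitz on each facet. It is therefore $c_rL_{r-1}$-Lipschitz, with $c_r$ depending only on $r$. Indeed, for $r\ge2$ the path metric of $\partial\Delta_r$ is Lipschitz equivalent to the norm metric. For $r=1$ the boundary consists of two points at distance $1$, while $|\Sigma|$ has diameter at most $1$.

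By (c), the image of $\phi$ lies in a subcomplex with at most $r+rm_{r-1}$ vertices. By bounded contractibility, $\phi$ is null-homotopic as a map into $|B|$, for some subcomplex $B$ with at most $m_r$ vertices. Here $m_r\ge m_{r-1}$ does not depend on $\sigma$. Lemma \ref{lem:fill} extends $\phi$ to an $L_r$-Lipschitz map $\widehat\sigma\to|B|$, where $L_r\ge L_{r-1}$ does not depend on $\sigma$ either. We take this extension as $F$ on $\widehat\sigma$. Two different sets $\widehat\sigma$ with $\#\sigma=r$ meet only where $F$ was already defined. This completes the inductive step.

The induction stops at $s=\dim\Sigma+1$. Let $u\in\widehat\sigma$ and $w\in\widehat{\sigma'}$, where $\sigma,\sigma'\in\Sigma$. The coordinatewise minimum $u\wedge w$ belongs to both sets, so
\[
\|F(u)-F(w)\|_\infty\le L_s\big(\|u-u\wedge w\|_\infty+\|w-u\wedge w\|_\infty\big)\le2L_s\|u-w\|_\infty.
\]
Thus $R_0=F\circ Q_\Sigma$ is a Lipschitz retraction of $\ell_\infty(V)$ onto $|\Sigma|$. Let $L=\Lip(R_0)$ and put
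\[
R(u)=R_0\big(u/\max\{1,\|u\|_\infty\}\big).
\]
Since $|\Sigma|$ lies in the unit ball, $R$ is a $2L$-Lipschitz retraction onto $|\Sigma|$.

For fixed $t$, the map \eqref{eq:scaled} is $2L$-Lipschitz in $u$. Now fix $u$, put $a=\|u\|_\infty$ and let $0<t<t'$. Then
\[
\|R(u/t)-R(u/t')\|_\infty\le La\,\frac{\max\{t',a\}-\max\{t,a\}}{\max\{t,a\}\max\{t',a\}}\le L\,\frac{t'-t}{t}.
\]
As $\|R(u/t')\|_\infty\le1$, it follows that $\|t'R(u/t')-tR(u/t)\|_\infty\le(1+L)(t'-t)$.
\end{proof}

\section{Sparse vectors in noncompact convex sets}\label{sec:sparse}

The span of a sequence in a noncompact convex set may have no useful symmetry. This difficulty disappears for combinations with a bounded number of terms, an observation that goes back to \cite{LS}. We need a version with absolute constants. For a countably infinite set $V$, let
\[
S(V)=\{u\in\coo(V): u\ge0,\ \|u\|_1\le2,\ \#\supp u\le7\}.
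\]

\begin{lem}\label{lem:embed}
Let $C\in\mathcal{B}(X)$ be noncompact, and put $\chi=\chi(C)$ and $b=7^{14}$. There are maps $J\colon S(V)\to C$ and $E\colon X\to\ell_\infty(V)$ such that
\begin{equation}\label{eq:J}
\frac{\chi}{b}\|u-w\|_\infty\le\|Ju-Jw\|\le b\chi\|u-w\|_\infty\qquad(u,w\in S(V)),
\end{equation}
$E$ is $(b/\chi)$-Lipschitz, and $E\circ J$ is the identity on $S(V)$.
\end{lem}

\begin{proof}
We may take $V=\N$. Cover $C$ by finitely many balls of radius $3\chi/2$. One of them meets $C$ in a set $D$ with $\chi(D)=\chi$, and $D$ has diameter at most $3\chi$. Fix $x_0\in D$.

If $Y\subset X$ is a finite-dimensional subspace, then $\dist(x-x_0,Y)\ge\chi/2$ for some $x\in D$. Otherwise $D-x_0$ would lie within $\chi/2$ of a bounded subset of $Y$, and we would have $\chi(D)\le\chi/2$. So we can choose $x_1,x_2,\ldots\in D$ such that the vectors $y_n=x_n-x_0$ satisfy
\[
\|y_n\|\le3\chi,\qquad\dist\big(y_n,\operatorname{span}\{y_1,\dots,y_{n-1}\}\big)\ge\chi/2.
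\]

Let $z=\sum_n a_ny_n$ have at most $14$ nonzero terms, and let $a_Ny_N$ be the last of them. Then $|a_N|\le2\|z\|/\chi$, and hence $\|z-a_Ny_N\|\le7\|z\|$. Removing the terms one at a time, we obtain the first of the inequalities
\[
\frac{\chi}{2\cdot7^{13}}\|a\|_\infty\le\|z\|\le42\chi\|a\|_\infty.
\]
The second is the triangle inequality.

Define $Ju=x_0+\frac12\sum_nu(n)y_n$ for $u\in S(V)$. This is a convex combination of $x_0,x_1,\dots$, so it lies in $C$. The last display gives \eqref{eq:J}. Finally, let $E$ be a McShane extension of $J^{-1}\colon J(S(V))\to\ell_\infty(V)$.
\end{proof}

\section{The FPP in arbitrary Banach spaces}\label{sec:main}

We can now prove the first main result. The basic case is $n=6$.

\begin{thm}\label{thm:main}
Let $n\in\N$ be divisible by two distinct primes. There is a constant $k=k(n)\ge1$ with the following property. For every Banach space $X$ and every noncompact $C\in\mathcal{B}(X)$ there are maps $f,g\colon X\to C$ such that:
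\begin{enumerate}[\upshape(i)]
\item $f$ and $g$ are uniformly $k$-Lipschitz, $f^{n+1}=f$ and $g^{n+1}=g$;
\item $\|f(x)-x\|\ge\chi(C)/k$ for all $x\in X$;
\item $g$ has no fixed point and $\md(g,C)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose distinct primes $p,q$ dividing $n$. Let $\Sigma$ and $\tau$ be given by Proposition \ref{prop:Sigma}, so that $\tau^n=\mathrm{id}$. Let $V$ be the vertex set of $\Sigma$, and let $R$ be given by the Key Lemma. None of these objects depends on $X$ or $C$. Write $\chi=\chi(C)$.

\medskip
\noindent\emph{The map $f$.} Note that $|\Sigma|\subset S(V)$. With $J$ and $E$ as in Lemma \ref{lem:embed}, put
\[
f=J\circ\tau\circ R\circ E.
\]
Since $R\circ E\circ J$ is the identity on $|\Sigma|$, we have $f^i=J\circ\tau^i\circ R\circ E$ for all $i\ge1$. Hence $f^{n+1}=f$, and every $f^i$ is Lipschitz with constant $k_1=b^2\Lip(R)$. Given $x\in X$, let $u=\tau R(Ex)\in|\Sigma|$. By \eqref{eq:J} and \eqref{eq:move},
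\[
k_1\|f(x)-x\|\ge\|f^2(x)-f(x)\|=\|J\tau u-Ju\|\ge\frac{\chi}{6b}.
\]
So (ii) holds as soon as $k\ge6bk_1$.

\medskip
\noindent\emph{The map $g$.} We let the size of $|\Sigma|$ vary with a parameter, so that it stays positive but has infimum zero. The same device is applied to spheres in \cite[Section 11]{AA}. Let
\[
Z=\{te_m:0\le t\le1,\ m\in\N\}\subset\ell_\infty(\N).
\]
This is the cone over the zero-dimensional complex with vertex set $\N$. So Lemma \ref{lem:cone} gives a Lipschitz retraction $Q\colon\ell_\infty(\N)\to Z$. For $z\in Z$ put
\[
\eta(z)=1-\sum_{m=1}^\infty\Big(1-\frac1m\Big)z(m).
\]
Then $\eta$ is Lipschitz by \eqref{eq:sparse}. Also $0<\eta\le1$ on $Z$, and $\eta(e_m)=1/m$.

Let $V'$ be the disjoint union of $V$ and $\N$. We write elements of $\ell_\infty(V')$ as pairs $(u,z)$. The set
\[
M=\{(\eta(z)w,z): w\in|\Sigma|,\ z\in Z\}
\]
is contained in $S(V')$. Define $P\colon\ell_\infty(V')\to M$ and $\tau'\colon M\to M$ by
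\[
P(u,z)=\Big(\eta(Qz)\,R\Big(\frac{u}{\eta(Qz)}\Big),\,Qz\Big),\qquad\tau'(u,z)=(\tau u,z).
\]
The map $P$ is the identity on $M$, and it is Lipschitz by the last assertion of the Key Lemma. The map $\tau'$ is an isometry of $M$ with $(\tau')^n=\mathrm{id}$. By \eqref{eq:move},
\begin{equation}\label{eq:small}
\tfrac16\eta(z)\le\|\tau'y-y\|_\infty\le\eta(z)\qquad\text{for }y=(\eta(z)w,z)\in M.
\end{equation}

Let $J'$ and $E'$ be given by Lemma \ref{lem:embed} for the set $V'$, and put
\[
g=J'\circ\tau'\circ P\circ E'.
\]
As before, $g^i=J'\circ(\tau')^i\circ P\circ E'$ for all $i\ge1$. So $g^{n+1}=g$, and $g$ is uniformly Lipschitz with constant $k_2=b^2\Lip(P)$. For $y=(\eta(z)w,z)\in M$ we have $g(J'y)=J'\tau'y$. Thus \eqref{eq:J} and \eqref{eq:small} give
\[
0<\|g(J'y)-J'y\|\le b\chi\,\eta(z).
\]
A fixed point of $g$ would lie in $g(X)\subset J'(M)$, so there is none. Taking $z=e_m$ and letting $m\to\infty$, we get $\md(g,C)=0$.

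The theorem follows with $k=\max\{6bk_1,k_2\}$.
\end{proof}

From now on $\kappa$ denotes the absolute constant $k(6)$.

\begin{thm}\label{thm:char}
For a nonempty closed convex subset $C$ of a Banach space $X$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $C$ is compact;
\item for every metric on $C$ that is Lipschitz equivalent to the norm metric, $C$ has the FPP for nonexpansive maps;
\item $C$ has the FPP for uniformly Lipschitz maps;
\item $C$ has the FPP for uniformly $\kappa$-Lipschitz maps.
\end{enumerate}
\end{thm}

\begin{proof}
Schauder's theorem gives (i)$\Rightarrow$(ii). A uniformly Lipschitz map $f$ is nonexpansive for the Lipschitz equivalent metric $\sup_{i\ge0}\|f^i(x)-f^i(y)\|$, so (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) is trivial.

Assume that $C$ is not compact. If its intersection $K$ with some closed ball is noncompact, Theorem \ref{thm:main} gives a fixed-point free uniformly $\kappa$-Lipschitz map $X\to K$. Its restriction to $C$ violates (iv).

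Otherwise $C$ is unbounded and its bounded closed subsets are compact. Take $x_0,x_m\in C$ with $1\le\|x_m-x_0\|\to\infty$. The points $x_0+(x_m-x_0)/\|x_m-x_0\|$ lie in $C$, so a subsequence converges to some $x_0+e$ with $\|e\|=1$. As $C$ is closed and convex, it contains $x_0+te$ for all $t\ge0$. Then $f(x)=x_0+(1+\|x-x_0\|)e$ is a fixed-point free nonexpansive self-map of $C$. Again (iv) fails.
\end{proof}

\begin{cor}
All nonempty weakly compact convex subsets of $X$ have the FPP for uniformly Lipschitz maps if and only if $X$ has the Schur property.
\end{cor}

\begin{proof}
In a Schur space weakly compact sets are compact. Any other space contains a normalized weakly null sequence. Its closed convex hull is weakly compact by Krein's theorem, and it is not compact. Now apply Theorem \ref{thm:char}.
\end{proof}

The next corollary answers the H\"older questions $(\mathcal{Q}3)$ and $(\mathcal{Q}4)$ of \cite{BF2}, which were posed for balls.

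\begin{cor}
Let $C\in\mathcal{B}(X)$ be noncompact, $0<\alpha<1$ and $\lambda>0$. There is a fixed-point free map $g\colon C\to C$ with $\md(g,C)=0$ and
\[
\|g^i(x)-g^i(y)\|\le\lambda\|x-y\|^\alpha\qquad\text{for all }x,y\in C,\ i\in\N.
\]
\end{cor}

\begin{proof}
Let $K\subset C$ be a homothetic copy of $C$ whose diameter $\delta>0$ satisfies $\kappa^\alpha\delta^{1-\alpha}\le\lambda$. Let $g\colon X\to K$ be given by Theorem \ref{thm:main}. Then
\[
\|g^i(x)-g^i(y)\|\le\min\{\kappa\|x-y\|,\delta\}\le\lambda\|x-y\|^\alpha.\qedhere
\]
\end{proof}

\begin{rmk}
The estimate in Theorem \ref{thm:main}(ii) has the right order, since $\md(f,C)\le2\chi(C)$ for every continuous $f\colon C\to C$. Indeed, for $r>2\chi(C)$ a partition of unity gives a continuous map $\pi$ from $C$ into a polytope contained in $C$, with $\|\pi(x)-x\|\le r$ on $C$. By Brouwer's theorem $\pi\circ f$ has a fixed point, and $f$ moves that point by at most $r$.

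On the other hand, the proof gives no numerical value for $\kappa$, and we do not know the best constant in Theorem \ref{thm:char}(iv). By \cite{Ma} it is at least $\pi/2$.
\end{rmk}

\section{Maps of prime power period}\label{sec:period}

In this section we show that the use of two primes in Theorem \ref{thm:main}(ii) cannot be avoided, even in Hilbert space. The test set is
\[
\Delta=\Big\{u\in\ell_2: u\ge0,\ \sum_{i=1}^\infty u(i)\le1\Big\},
\]
with the metric of $\ell_2$. It is the closed convex hull of the unit vector basis, and it is not compact.

\begin{thm}\label{thm:period}
For an integer $n\ge2$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $n$ is not a power of a prime;
\item for every Banach space $X$, every noncompact $C\in\mathcal{B}(X)$ has a Lipschitz self-map $f$ with $f^{n+1}=f$ and $\md(f,C)>0$;
\item there is a continuous map $f\colon\Delta\to\Delta$ with $f^{n+1}=f$ and $\md(f,\Delta)>0$.
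\end{enumerate}
\end{thm}

The proof uses a known Borsuk--Ulam property of $p$-groups (see \cite{Ba}). For completeness we derive the case we need from the following theorem. Let $G=\Z/n\Z$ act on $S^{2r-1}\subset\mathbb{C}^r$ by multiplication by roots of unity. Each complex representation $U$ of $G$ defines a vector bundle $S^{2r-1}\times_GU$ over the lens space $B_r=S^{2r-1}/G$. This gives homomorphisms from the representation ring of $G$ to the complex $K$-theory rings $K(B_r)$.

\begin{thm}[Atiyah \cite{At}]\label{thm:At}
If $n$ is a prime power, then a virtual representation of $\Z/n\Z$ whose image in $K(B_r)$ is zero for every $r$ is itself zero.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:period}]
Theorem \ref{thm:main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Suppose that $n$ is a prime power and that $f$ is as in (iii). Choose $m\in\N$ with $\sqrt{2/m}<\md(f,\Delta)$.

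\medskip
\noindent\textbf{Claim:} There is a continuous map $\Phi\colon\Delta\to\mathbb{R}^{2m}$ such that $\Phi(u)=\Phi(w)$ implies $\|u-w\|_2\le\sqrt{2/m}$.

\begin{proof}[Proof of Claim]
For $u\in\Delta$ put $\tilde u(i)=\max\{u(i)-1/m,0\}$. The vector $\tilde u$ has fewer than $m$ nonzero coordinates. Define
\[
\Phi(u)=\Big(\sum_{i=1}^\infty\tilde u(i)\,i^{-j}\Big)_{j=0}^{2m-1}.
\]
By \eqref{eq:sparse}, $\|\tilde u-\tilde w\|_1\le2m\|u-w\|_2$, so $\Phi$ is continuous. Suppose that $\Phi(u)=\Phi(w)$. The vector $\tilde u-\tilde w$ has at most $2m$ nonzero coordinates, and a Vandermonde matrix with distinct nodes $1/i$ is invertible. Hence $\tilde u=\tilde w$. All coordinates of $u-\tilde u$ and of $w-\tilde w$ lie in $[0,1/m]$, so $\|u-w\|_\infty\le1/m$. Therefore
\[
\|u-w\|_2^2\le\|u-w\|_1\|u-w\|_\infty\le2/m.\qedhere
\]
\end{proof}

Since $f^{n+1}=f$, the map $f^n$ is a retraction of $\Delta$ onto $M=f(\Delta)$. So $M$ is contractible, and $f|_M$ defines an action of $G=\Z/n\Z$ on $M$. Let
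\[
U=\Big\{(z_i)_{i\in G}: z_i\in\mathbb{C}^{2m},\ \sum_{i\in G}z_i=0\Big\},
\]
and let the generator of $G$ act on $U$ by the shift $(\gamma z)_i=z_{i+1}$. The map
\[
\Psi\colon M\to U,\qquad\Psi(u)=\big(\Phi(f^{i+1}u)-\Phi(f^iu)\big)_{i\in G},
\]
is continuous and equivariant. By the Claim and the choice of $m$, we have $\Phi(fu)\ne\Phi(u)$ for all $u$. So $\Psi$ never vanishes.

Fix $r$. The sphere $S^{2r-1}$ has a cell decomposition whose cells are freely permuted by $G$. Since $M$ is contractible, we can build an equivariant map $S^{2r-1}\to M$ by extending over one cell of each orbit, in order of increasing dimension. Its composition with $\Psi$ defines a nowhere vanishing section of the bundle $S^{2r-1}\times_GU$ over $B_r$. This bundle therefore has a trivial line bundle as a direct summand.

The operation $\lambda_{-1}=\sum_i(-1)^i\Lambda^i$ turns direct sums into products, and it vanishes on the trivial line bundle. Hence the virtual representation $\lambda_{-1}(U)$ has image zero in $K(B_r)$ for every $r$. By Theorem \ref{thm:At}, $\lambda_{-1}(U)=0$. But the character of $\lambda_{-1}(U)$ at the generator equals $\det(I-\gamma)$. This number is not zero, because $\gamma$ fixes no nonzero vector of $U$. The contradiction proves (iii)$\Rightarrow$(i).
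\end{proof}

\begin{rmk}
The numbers $2,3,4,5$ are prime powers, and a map with $f^2=f$ has fixed points. So $f^7=f$ is the first relation of the form $f^{n+1}=f$ that can be added to the theorem of Lin and Sternfeld. The proof above yields only approximate fixed points. We do not know whether every noncompact $C\in\mathcal{B}(X)$ has a fixed-point free Lipschitz self-map with $f^3=f$.
\end{rmk}

\end{document}
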